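# A short proof of $C^s$ boundary regularity for general elliptic operators of order $2s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grube and Ros-Oton proved $C^s$ boundary regularity and a Hopf lemma, in $C^1$-Dini-type domains, for all symmetric Lévy operators with symbol comparable to $|\xi|^{2s}$. We give a short proof. A one-line energy identity determines the boundary behaviour of the torsion function of an interval. This yields one inequality for subsolutions in a half-space, from which both the upper and the lower boundary estimate follow. We also recover their Liouville theorem and boundary Harnack principle. No probability or complex analysis is used, and the only regularity result we quote is the interior Hölder estimate.

## 1. Introduction

Fix $s\in(0,1)$. Let $\mathcal G=\mathcal G_s(\lambda,\Lambda)$ be the class of operators
$$Lu(x)=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)\,K(dy),$$
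where $K$ is a symmetric measure on $\mathbb R^n\setminus\{0\}$ such that
$$K(B_{2r}\setminus B_r)\le\Lambda r^{-2s},\qquad \int_{B_r}|y\cdot e|^2K(dy)\ge\lambda r^{2-2s}\qquad(r>0,\ |e|=1).\tag{1.1}$$
For $0\le\beta<2s$ put $\|u\|_\beta=\|(1+|x|)^{-\beta}u\|_{L^\infty(\mathbb R^n)}$.

Let $\Omega\subsetneq\mathbb R^n$ be open and let $d(x)=\operatorname{dist}(x,\Omega^c)$. Let $\omega\ge0$ be nondecreasing, with
$$\int_0^{r_0}\omega(r)^s\,\frac{dr}r<\infty .$$
We assume that for each $z\in\partial\Omega\cap B_2$ there is a unit vector $\nu_z$ such that, for $0<r\le r_0$,
$$\Omega\cap B_r(z)\subset\{x:(x-z)\cdot\nu_z>-r\omega(r)\},\tag{E}$$
$$B_r(z)\cap\{x:(x-z)\cdot\nu_z>r\omega(r)\}\subset\Omega.\tag{I}$$
Every bounded $C^{1,\omega}$ domain satisfies both conditions, after multiplying $\omega$ by a constant. Solutions may be weak solutions or continuous distributional solutions; see Section 2.

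The main theorem is the following.

**Theorem 1.** *Let $L\in\mathcal G$, $f\in L^\infty(\Omega\cap B_2)$, and $\|u\|_\beta<\infty$ for some $\beta<2s$. Suppose that*
$$Lu=f\ \text{ in }\Omega\cap B_2,\qquad u=0\ \text{ in }B_2\setminus\Omega .$$

*(a) We have $\|u\|_{C^s(B_1)}\le C(\|f\|_{L^\infty}+\|u\|_\beta)$, where $C=C(n,s,\lambda,\Lambda,\beta,\omega,r_0)$. This part needs only* (E).

*(b) Suppose also that $f\ge0$, that $u\ge0$ outside $B_2$, and that $u$ does not vanish identically on any component of $\Omega\cap B_2$. Then $u\ge c\,d^s$ in $\Omega\cap B_1$ for some $c>0$.*

Part (b) needs a non-vanishing assumption, as $u\equiv0$ shows. In [GR, Theorem 5.2] the assumption is $u>0$ in $\Omega\cap B_2$.

We also prove the two companion results.

**Theorem 2.** *Let $L\in\mathcal G$. There is $b\in C^s_{\rm loc}(\mathbb R)$ with $c\,t_+^s\le b(t)\le C\,t_+^s$ such that $u=b(x_n)$ solves*
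$$Lu=0\ \text{ in }\{x_n>0\},\qquad u=0\ \text{ in }\{x_n\le0\}.\tag{1.2}$$
*The constants $c,C>0$ depend only on $n,s,\lambda,\Lambda$. Every continuous solution of* (1.2) *with $\|u\|_\beta<\infty$ for some $\beta<2s$ is a multiple of $b(x_n)$.*

**Theorem 3.** *Let $(u_1,f_1)$ and $(u_2,f_2)$ be as in Theorem 1. Suppose that $f_2\ge0$, $u_2\ge0$ in $\mathbb R^n$, and $u_2>0$ in $\Omega\cap B_2$. Then $u_1/u_2\in C^\alpha(\overline\Omega\cap B_1)$ for every $\alpha\in(0,s)$.*

### Previous work

The $C^s$ estimate was proved by Ros-Oton and Serra for the fractional Laplacian [RS1] and for homogeneous kernels [RS2]. Grube [G] treated homogeneous kernels in Dini-type domains. In these cases $(x_n)_+^s$ is an explicit solution of (1.2). Ros-Oton and Weidner [RW] treated kernels comparable to $|y|^{-n-2s}$ in $C^{1,\alpha}$ domains, using a one-phase free boundary problem and Harnack inequalities.

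For the whole class $\mathcal G$, Theorems 1, 2 and 3 are due to Grube and Ros-Oton [GR, Theorems 1.1–1.3 and Proposition 6.1]. Theirs is the only earlier proof that I know of.

Their proof of Theorem 1 starts from exit time estimates [GzR, BGR], which rest on the fluctuation theory of Lévy processes. From these they construct $b$ and prove that it is Hölder continuous. They then run two dyadic inductions, one for each bound, with auxiliary Dirichlet problems and tail sums at every scale. They prove the uniqueness in Theorem 2 by a Wiener–Hopf factorization.

### What is new

The contribution of this paper is the proof.

1. The one-dimensional estimate, which is the source of the exponent $s$, is proved directly by telescoping the identity (3.3). This replaces fluctuation theory.
2. One inequality, Lemma 5, replaces both inductions. The upper bound follows from it by Gronwall's lemma, and the Hopf lemma by a single application. There are no tail sums, and Theorem 1 does not need $b$.
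3. The Liouville theorem follows by comparing a solution with its translates. This replaces the Wiener–Hopf argument.

Several ideas have precedents. Identity (3.3) is a finite-difference form of Hadamard's variational formula; see [DFW] for the fractional Laplacian. The idea that an energy balance selects the exponent $s$ underlies the free boundary approach of [RW]. Summing barriers over scales is classical for second order equations. Differences of translates in Liouville theorems, and the blow-up method of Section 7, are used in [RS2, RW, GR].

## 2. Standard facts

Constants depend on $n,s,\lambda,\Lambda$ and on the exponents in use. From Section 5 on they may also depend on $\omega$ and $r_0$. We write $B_r^+=B_r\cap\{x_n>0\}$.

Summing (1.1) over dyadic annuli gives
$$\int_{B_r}|y|^2K(dy)\le Cr^{2-2s},\qquad\int_{B_r^c}|y|^\beta K(dy)\le Cr^{\beta-2s}\quad(0\le\beta<2s).\tag{2.1}$$
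Hence the slab $\{|y_n|\le\kappa r\}$ contributes at most $\int\min(|y|,\kappa r)^2K(dy)\le C(\kappa r)^{2-2s}$ to $\int_{B_r}y_n^2\,K(dy)$. For a small fixed $\kappa>0$, (1.1) and symmetry therefore give
$$K(\{y\in B_r:y_n>\kappa r\})\ge cr^{-2s}.\tag{2.2}$$

Put
$$\mathcal E(u,v)=\frac12\iint(u(x)-u(x+y))(v(x)-v(x+y))\,K(dy)\,dx,\qquad\mathcal E(v)=\mathcal E(v,v).$$
Splitting at $|y|=1/|\xi|$ shows that $\int(1-\cos y\cdot\xi)K(dy)\asymp|\xi|^{2s}$. So $\mathcal E(v)\asymp[v]_{H^s}^2$ for $v\in L^2$. Let $H_0(D)$ be the space of all $v\in H^s(\mathbb R^n)$ that vanish a.e. outside $D$.

As in [GR], "$Lw\le g$ in $D$" may have either of two meanings.

- *Weak sense* ($D$ bounded). We require $w\in L^2_{\rm loc}$, finite energy $\int_D\int(w(x)-w(x+y))^2K(dy)\,dx<\infty$, and $\mathcal E(w,v)\le\int gv$ for all $0\le v\in H_0(D)$. Suprema and pointwise inequalities are then understood a.e.
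- *Continuous sense.* We require $w\in C(\mathbb R^n)$, $\|w\|_\beta<\infty$ for some $\beta<2s$, and $\int wL\varphi\le\int g\varphi$ for all $0\le\varphi\in C_c^\infty(D)$. Note that $(1+|x|)^\beta L\varphi\in L^1$ by (2.1).

If $w$ has finite energy and $\|w\|_\beta<\infty$, then $\mathcal E(w,\varphi)=\int wL\varphi$. So the weak solutions in Theorem 1 are distributional solutions. If $D$ is bounded and convex, every $0\le v\in H_0(D)$ is an $H^s$ limit of nonnegative test functions (shrink and mollify). On such $D$ the two senses therefore agree for bounded continuous functions of finite energy. All our barriers are of this kind.

**Maximum principle.** *If $D$ is bounded, $Lw\le0$ in $D$, and $w\le0$ outside $D$, then $w\le0$.*

In the weak sense, $w_+\in H_0(D)$ and $\mathcal E(w_+)\le\mathcal E(w,w_+)\le0$, so $w_+=0$. In the continuous sense, suppose $\max w>0$. For small $\varepsilon$, the mollification $w_\varepsilon$ attains a positive maximum at a point $x$ with $\overline{B_\varepsilon(x)}\subset D$, because $w_+$ is uniformly continuous. For large $R$ we get the contradiction $0\ge Lw_\varepsilon(x)\ge w_\varepsilon(x)K(B_R^c)>0$.

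**Scaling and projection.** The class $\mathcal G$ is invariant under rotations and under the rescaling $K\mapsto r^{2s}K(r\,\cdot)$. On functions of $x_n$ alone, $L$ acts as the one-dimensional operator whose measure is the image of $K$ under $y\mapsto y_n$. By (2.1), this image satisfies (1.1) with $\Lambda$ replaced by a constant multiple.

**Truncation.** Let $\zeta\in C_c^\infty$, $0\le\zeta\le1$, be equal to $1$ on the $R$-neighbourhood of $D$. In $D$, the difference $L(\zeta u)-Lu$ is the function $\int((1-\zeta)u)(x+y)K(dy)$. It is bounded by $\int_{B_R^c}|u(x+y)|K(dy)$, which (2.1) controls.

We quote one result, which is also used in [GR].

**Interior estimate** [FR, Theorem 2.4.3]. *Let $L\in\mathcal G$, $\beta<2s$ and $0<\gamma<\min(1,2s)$. If $\|u\|_\beta<\infty$ and $Lu=f\in L^\infty(B_1)$ in distributions in $B_1$, then*
$$\|u\|_{C^\gamma(B_{1/2})}\le C\big(\|u\|_\beta+\|f\|_{L^\infty(B_1)}\big).\tag{2.3}$$

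## 3. The torsion function of an interval

In this section $n=1$. Let $v\in H^s$ vanish on $(-\infty,0)$. Keeping only the jumps across $0$ and using (2.2), we get Hardy's inequality
$$\mathcal E(v)\ge\int_0^\infty v(t)^2K((t,\infty))\,dt\ge c\int_0^\infty\frac{v(t)^2}{t^{2s}}\,dt.\tag{3.1}$$
By the Riesz representation theorem there is thus a unique $\tau_R\in H_0((0,R))$ with $L\tau_R=1$ weakly in $(0,R)$.

**Proposition 4.** *The function $\tau_R$ is continuous, and*
$$0\le\tau_R(t)\le CR^st_+^s\quad(t\in\mathbb R),\qquad\tau_R(t)\ge cR^st^s\quad(0<t\le R/2).$$

*Proof.* Put $T(R)=\int\tau_R=\mathcal E(\tau_R)$ and $T(0)=0$. By (3.1), $T(5)\le C\|\tau_5\|_{L^2}\le CT(5)^{1/2}$, so $T(5)\le C$. For a fixed bump function $\varphi$ in $(0,1)$ we have $\int\varphi=\mathcal E(\tau_1,\varphi)\le CT(1)^{1/2}$, so $T(1)\ge c$.

By the maximum principle, torsion functions are nonnegative and increase with the interval. In particular $\tau_1\le\tau_2(\cdot+a)$ for $0<a<1$. By Fubini's theorem,
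$$\tau_1(t)\le\tau_2(t')\quad\text{for a.e. }(t,t')\text{ with }t<t'<t+1.\tag{3.2}$$

The key identity is, for $0<h\le R$,
$$\boxed{\,T(R)-T(R-h)=\min\{\mathcal E(w):\ w\in H_0((0,R)),\ w=\tau_R\text{ on }(0,h)\}.\,}\tag{3.3}$$
Indeed, the competitors are $w=\tau_R-v$ with $v\in H_0((h,R))$, and $\mathcal E(w)=T(R)+\mathcal E(v)-2\int v$. The minimum of $\mathcal E(v)-2\int v$ is attained at the torsion function of $(h,R)$. By translation invariance it equals $-T(R-h)$.

*Upper bound.* Let $0<h\le2\le R$. By (3.3), (3.1) and $\tau_R\ge\tau_2$,
$$T(R)-T(R-h)\ge ch^{-2s}\int_0^h\tau_2^2 .$$
Sum this over $R=2+jh$, $1\le j\le\lceil1/h\rceil$. The left sides telescope to at most $T(5)$, so $\int_0^h\tau_2^2\le Ch^{1+2s}$. By (3.2), for a.e. $t\in(0,1)$,
$$\tau_1(t)^2\le\frac1t\int_t^{2t}\tau_2^2\le Ct^{2s}.$$

*Lower bound.* Let $h\le R\le1$ and $\tau=\tau_R$. Let $\zeta$ be $1$ on $(-\infty,h]$, $0$ on $[2h,\infty)$, and affine in between. Then $\zeta\tau$ is a competitor in (3.3). Expanding the square gives
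$$\mathcal E(\zeta\tau)=\mathcal E(\tau,\zeta^2\tau)+\frac12\iint\tau(t)\tau(t+y)\big(\zeta(t)-\zeta(t+y)\big)^2K(dy)\,dt .$$
The first term equals $\int\zeta^2\tau$. The integrand of the second is symmetric in $t$ and $t+y$, and vanishes unless one of them lies in $(0,2h)$. Using $\tau\le\tau_1\le Ct_+^s$ and (2.1), we get
$$T(R)-T(R-h)\le\Big(1+C\int(h+|y|)^s\min\Big(1,\frac{y^2}{h^2}\Big)K(dy)\Big)\int_0^{2h}\tau_1\le Ch^{-s}\int_0^{2h}\tau_1 .$$
Take $h=1/N$ and sum over $R=h,2h,\dots,1$. The left sides telescope to $T(1)\ge c$, so $\int_0^{2h}\tau_1\ge ch^{1+s}$. Given $t\in(0,1)$, choose $N=\lceil2/t\rceil$, so that $t/3\le h\le t/2$. By (3.2), for a.e. such $t$,
$$\tau_2(t)\ge\frac1t\int_0^t\tau_1\ge ct^s .$$

Scaling gives both bounds for every $R$. Continuity in $(0,R)$ follows from (2.3). Continuity at the endpoints follows from the upper bound and the symmetry $\tau_R(R-t)=\tau_R(t)$. ∎

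From now on $n$ is arbitrary, and $\tau_R$ is the torsion function of the projected operator. The function $\tau_R(x_n)$ is bounded and continuous, and it has finite energy on bounded sets by Fubini's theorem. It satisfies $L[\tau_R(x_n)]=1$ in $\{0<x_n<R\}$.

## 4. An inequality in a half-space

**Lemma 5.** *Let $H$ be an open half-space, let $p\in\partial H$, and let $D\subset H\cap B_R(p)$ be open. Suppose that $w$ is bounded above and that $Lw\le F$ in $D$, where $F\ge0$ is a constant. Put $m(r)=\sup_{B_r(p)\setminus D}w_+$. Then*
$$w(x)\le C|x-p|^s\Big(FR^s+\int_0^\infty\frac{m(r)}{r^{1+s}}\,dr\Big)\quad\text{in }\mathbb R^n,$$
*with $C=C(n,s,\lambda,\Lambda)$.*

*Proof.* We may assume that $p=0$, that $H=\{x_n>0\}$, and that the integral is finite. Since $m$ is nondecreasing, $m(0+)=0$.

We first construct, for each $r>0$, a barrier $\psi_r$ with
$$L\psi_r\ge0\ \text{ in }H,\qquad\psi_r=1\ \text{ outside }B_r,\qquad0\le\psi_r\le C(|x|/r)^s.\tag{4.1}$$
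By scaling it suffices to take $r=1$. Fix a smooth $\eta$ with
$$0\le\eta\le1,\qquad\eta=0\text{ in }B_{1/2},\qquad\eta=1\text{ outside }B_1.\tag{4.2}$$
By (2.1), $|L\eta|\le C_0$. So $v=\eta+C_0\tau_2(x_n)$ satisfies $Lv\ge0$ in $\{0<x_n<2\}$. Also $v\ge1$ outside $B_1$, and $0\le v\le C|x|^s$ by Proposition 4.

Set $\psi_1=\Phi(v)$, where $\Phi(t)=1-(1-t)_+^3$. The last two properties in (4.1) are clear. The function $\Phi$ is concave, nondecreasing, and constant on $[1,\infty)$. Hence the mollifications $v_\varepsilon$ satisfy, for small $\varepsilon$,
$$L\Phi(v_\varepsilon)\ge\Phi'(v_\varepsilon)\,Lv_\varepsilon\ge0\quad\text{in }\{x_n>\varepsilon\}.$$
Letting $\varepsilon\to0$ proves (4.1).

Now put
$$W=F\tau_R(x_n)+m(2^{-N})+\sum_{k=-N}^{N-1}m(2^{k+1})\,\psi_{2^k}+m(\infty)\,\psi_{2^N}.$$
Then $LW\ge F$ in $B_R^+$. Checking each dyadic annulus shows that $W\ge w$ outside $D$. By the maximum principle, (4.1) and Proposition 4,
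$$w\le W\le m(2^{-N})+C|x|^s\Big(FR^s+\sum_{k\in\mathbb Z}2^{-ks}m(2^{k+1})+2^{-Ns}m(\infty)\Big).$$
Since $m$ is nondecreasing, the sum is at most $C\int_0^\infty m(r)r^{-1-s}dr$. Let $N\to\infty$. ∎

## 5. Proof of Theorem 1

### Part (a)

Normalize so that $\|f\|_{L^\infty}+\|u\|_\beta\le1$. Multiply $u$ by a cutoff in $C_c^\infty(B_2)$ that equals $1$ on $B_{15/8}$. Then $|u|\le C$ in $\mathbb R^n$, $u=0$ outside $\Omega$, and $|Lu|\le C$ in $\Omega\cap B_{7/4}$. By (2.3), $u$ is continuous in $\Omega$, so the bounds from Lemma 5 hold at every point. We claim that
$$|u(x)|\le C|x-z|^s\qquad(x\in\mathbb R^n,\ z\in\partial\Omega\cap B_{3/2}).\tag{5.1}$$

After a rigid motion and a fixed dilation, we may assume that $z=0$, $\nu_z=e_n$, and $|Lu|\le C$ in $\Omega\cap B_1$. We may also assume that (E) holds for $r\le1$, with $\omega(1)\le1/4$. Put
$$D_\delta=\Omega\cap B_1\cap\{x_n>-\delta\},\qquad m(r)=\sup_{B_r\setminus D_0}|u|,\qquad S(r)=1+\int_r^\infty\frac{m(t)}{t^{1+s}}\,dt .$$
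Lemma 5, applied to $\pm u$ in $D_0$, gives $|u(x)|\le CS(0+)|x|^s$. So it suffices to bound $S(0+)$.

Let $r\le1/4$ and $\delta=4r\omega(4r)\le r$. By (E), $u=0$ in $B_{4r}\setminus D_\delta$. Suppose that $x=(x',x_n)\in B_r\setminus D_0$ and $u(x)\ne0$. Then $-\delta<x_n\le0$. The point $p=(x',-\delta)$ therefore satisfies $|x-p|\le\delta$ and $|p|<2r$. It follows that
$$\sup_{B_t(p)\setminus D_\delta}|u|\le\begin{cases}0,&t\le2r,\\ m(2t),&t>2r.\end{cases}$$
Apply Lemma 5 to $\pm u$ in $D_\delta$, at the point $p$, with $H=\{x_n>-\delta\}$ and $R=2$. It gives $|u(x)|\le C\delta^sS(r)$. Thus $m(r)\le Cr^s\omega(4r)^sS(r)$, which means
$$-S'(r)\le C\,\frac{\omega(4r)^s}{r}\,S(r)\quad\text{for a.e. }r\in(0,\tfrac14).$$
Integrating, we obtain
$$S(0+)\le S(\tfrac14)\exp\Big(C\int_0^1\omega(r)^s\frac{dr}r\Big)\le C.$$
This proves (5.1).

Return to the original coordinates. For $x\in B_1$ put $\rho_x=\min(d(x),1/2)$. By (5.1) and the boundedness of $u$,
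$$|u(y)|\le C(\rho_x+|y-x|)^s\quad\text{for all }y.$$
Let $y\in B_1$. If $|x-y|\ge\rho_x/2$, this gives $|u(x)|+|u(y)|\le C|x-y|^s$. If $|x-y|<\rho_x/2$, apply (2.3) with $\beta=\gamma=s$ to $\rho_x^{-s}u(x+\rho_x\,\cdot)$. It gives $|u(x)-u(y)|\le C|x-y|^s$. ∎

### Part (b)

**Lemma 6.** *Let $U$ be a bounded open set that satisfies* (I) *at a point $z\in\partial U$. Let $u\ge0$ in $\mathbb R^n$, and suppose that in $U$ it is continuous, positive, and satisfies $Lu\ge0$. There are $\rho,c>0$, depending only on $n,s,\lambda,\Lambda,\omega,r_0$, such that*
$$u(z+t\nu_z)\ge c\mu t^s\quad(0<t\le\rho/2),\qquad\text{where }\ \mu=\min\{u(x):\operatorname{dist}(x,U^c)\ge\rho\}>0.$$

*Proof.* Dilate by $1/\rho$, with $\rho$ to be chosen, and take $z=0$, $\nu_z=e_n$. Then (I) holds with the modulus $\omega(\rho r)$. The constants below do not depend on $\rho$.

Let $A=4/\kappa$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{A+1}\cap\{x_n>3\}$ and supported in $B_{A+2}\cap\{x_n>2\}$. By (2.2),
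$$L\chi\le-K(\{y\in B_A:y_n>4\})\le-c\quad\text{in }B_1.$$
For small $\rho$, (I) shows that $U$ contains $B_{A+3}\cap\{x_n>1\}$ and the segment $\{te_n:0<t<1\}$. In particular $u\ge\mu\chi$ everywhere.

With $\eta$ from (4.2), set
$$w=\tau_2(x_n)-(\max\tau_2)\,\eta+C_1\big(\chi-u/\mu\big),\qquad D=U\cap B_1^+ .$$
Choose $C_1$ so large that $Lw\le0$ in $D$. Outside $B_1$ we have $w\le0$. On $B_r\setminus D$ with $r\le1$, condition (I) gives $x_n\le r\omega(\rho r)$, and so $w\le\tau_2(x_n)\le Cr^s\omega(\rho r)^s$. Lemma 5 yields
$$w(x)\le C\varepsilon(\rho)|x|^s,\qquad\varepsilon(\rho)=\omega(\rho)^s+\int_0^\rho\omega(r)^s\frac{dr}r .$$
By continuity this holds at every point of $D$. At $x=te_n$ with $0<t\le1/2$, both $\eta$ and $\chi$ vanish. By Proposition 4,
$$C_1u(te_n)/\mu\ge\tau_2(t)-C\varepsilon(\rho)t^s\ge\big(c-C\varepsilon(\rho)\big)t^s .$$
Since $\varepsilon(\rho)\to0$, we can fix $\rho$ with $C\varepsilon(\rho)\le c/2$ and scale back. ∎

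Now let $u$ be as in (b), and put $U=\Omega\cap B_2$. By the maximum principle $u\ge0$. By (2.3), $u\in C^\gamma_{\rm loc}(U)$ for some $\gamma>s$.

Suppose that $u$ has a zero in $U$. Since $u$ does not vanish identically on that component, there is a ball $B$ with $\overline B\subset U$, $u>0$ in $B$, and $u(z)=0$ for some $z\in\partial B$. Lemma 6, applied in $B$, gives $u(z+t\nu_z)\ge ct^s$ for small $t$. This contradicts $\gamma>s$. Hence $u>0$ in $U$.

We may assume $r_0\le1/2$. Then $U$ satisfies (I) at every $z\in\partial\Omega\cap B_{3/2}$, and Lemma 6 applies at all these points with the same $\rho,c,\mu$.

Let $x\in\Omega\cap B_1$ with $d(x)$ small, and let $z$ be a nearest boundary point. Since $B_{d(x)}(x)\subset\Omega$ and $\omega(0+)=0$, condition (E) forces
$$x=z+d(x)\nu_z.\tag{5.2}$$
So $u(x)\ge c\mu\,d(x)^s$. The remaining points of $\Omega\cap B_1$ lie in a compact subset of $U$, on which $u$ has a positive minimum. This completes the proof of Theorem 1. ∎

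## 6. Proof of Theorem 2

*Existence.* The functions $b_R=R^{-s}\tau_R$ solve $Lb_R=R^{-s}$ in $(0,R)$. They satisfy $0\le b_R\le Ct_+^s$ everywhere and $b_R\ge ct^s$ on $(0,R/2)$. By (2.3), a subsequence converges locally uniformly to some $b$ as $R\to\infty$. The bounds pass to the limit, and so does the equation, by dominated convergence. Theorem 1(a), rescaled, gives $b\in C^s_{\rm loc}(\mathbb R)$.

*Uniqueness.* Let $u$ be any continuous solution of (1.2) with $\|u\|_\beta<\infty$. We may assume $s<\beta<2s$.

**Claim.** *If $h\in\mathbb R^n$, $h_n\ge0$, and $u\ge0$ on $\{x_n\le h_n\}$, then $u\le u(\cdot+h)$.*

The function $v=u-u(\cdot+h)$ satisfies $Lv=0$ in $\{x_n>0\}$ and $v\le0$ in $\{x_n\le0\}$. Theorem 1(a), rescaled, gives $[u]_{C^s(B_R)}\le C\|u\|_\beta R^{\beta-s}$ for $R\ge1$. Hence $\|v\|_\gamma<\infty$ with $\gamma=\beta-s<s$.

Fix a cutoff $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $v_R=\zeta(\cdot/R)\,v$. Then $|v_R|\le CR^\gamma$ everywhere and $Lv_R\le CR^{\gamma-2s}$ in $B_R^+$, with $C$ independent of $R\ge1$. Apply Lemma 5 with $D=B_R^+$. Since $m(r)=0$ for $r\le R$, it gives $v(x)\le C|x|^sR^{\gamma-s}$ in $B_R$. Letting $R\to\infty$ proves the claim.

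Applying the claim to $\pm u$ with $h_n=0$ shows that $u$ depends only on $t=x_n$. Applying it with $h=ae_n$ gives, for every solution $u$,
$$u\ge0\text{ on some interval }(0,a)\quad\Longrightarrow\quad u\ge0\text{ on }\mathbb R.\tag{6.1}$$

Let $q=\liminf_{t\to0+}u(t)/b(t)$, which is finite by Theorem 1(a). For each $q'<q$, (6.1) gives $u-q'b\ge0$. Thus $w=u-qb\ge0$, and $\liminf_{t\to0+}w(t)/t^s=0$. By Theorem 1(b), $w$ must vanish on $(0,2)$. Now (6.1) applied to $-w$ gives $w\equiv0$. ∎

## 7. Proof of Theorem 3

Here constants may depend on $\Omega$, $u_i$ and $f_i$. Applying Theorem 1 in small balls gives $u_i\in C^s_{\rm loc}(B_2)$, and $u_2\ge cd^s$ in $\Omega\cap B_{3/2}$. After truncation we may assume that $u_i\in C^s(\mathbb R^n)$ is bounded, vanishes outside $\Omega$, and satisfies $|Lu_i|\le C$ in $\Omega\cap B_{3/2}$. In particular $Q=u_1/u_2$ is bounded in $\Omega\cap B_1$.

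Put $\beta=s+\alpha$ and $w_x=u_1-Q(x)u_2$, so that $w_x(x)=0$.

**Step 1.** We show that
$$N(x):=\sup_{y\in\mathbb R^n}\frac{|w_x(y)|}{(d(x)+|y-x|)^\beta}\le C\qquad(x\in\Omega\cap B_1).\tag{7.1}$$

Each $N(x)$ is finite. Suppose that $N_k=N(x_k)\to\infty$. Choose $y_k$ at which the quotient is at least $N_k/2$, and put $r_k=d(x_k)+|y_k-x_k|$. The functions $w_x$ are uniformly bounded, so $r_k\to0$. Define
$$v_k(y)=\frac{w_{x_k}(x_k+r_ky)}{N_kr_k^\beta},\qquad\delta_k=\frac{d(x_k)}{r_k}\in(0,1].$$
Then
$$v_k(0)=0,\qquad|v_k(y)|\le(\delta_k+|y|)^\beta,\qquad\max_{\overline{B_1}}|v_k|\ge\tfrac12.\tag{7.2}$$
The function $v_k$ vanishes outside $\Omega_k=(\Omega-x_k)/r_k$. For rescaled operators $L_k\in\mathcal G$, it satisfies $|L_kv_k|\le Cr_k^{2s-\beta}/N_k\to0$ in $\Omega_k\cap B_{1/(2r_k)}$.

Magnification preserves (E) with the same $\omega$ and $r_0$. By Theorem 1(a), a subsequence of $v_k$ therefore converges locally uniformly to some $v$. We may also assume that $\delta_k\to\delta$ and $\nu_{z_k}\to e$, where $z_k$ is a nearest boundary point to $x_k$. Let $H=\{y:y\cdot e>-\delta\}$. By (5.2) and (E), $v=0$ outside $H$. By (5.2) and (I), each compact subset of $H$ lies in $\Omega_k$ for large $k$.

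Along a further subsequence, the measures $K_k$ converge vaguely on $\mathbb R^n\setminus\{0\}$. The limit satisfies (1.1), because the bounds (2.1) are uniform. It defines an operator $L_\infty\in\mathcal G$. For $\varphi\in C_c^\infty(H)$ we have
$$\int v_kL_k\varphi=\int G_k\,dK_k,\qquad G_k(y)=\frac12\int v_k(x)\big(2\varphi(x)-\varphi(x+y)-\varphi(x-y)\big)dx .$$
The $G_k$ converge locally uniformly, and $|G_k(y)|\le C\min(|y|^2,|y|^\beta)$. By (2.1), very small and very large $y$ contribute uniformly little. So we may pass to the limit and obtain $L_\infty v=0$ in $H$.

By Theorem 2, $v(y)=a\,b(y\cdot e+\delta)$ for some $a\in\mathbb R$, where $b\asymp t_+^s$. If $\delta>0$, then $v(0)=0$ forces $a=0$. If $\delta=0$, then $|v(y)|\le|y|^\beta$ with $\beta>s$ forces $a=0$. Either way we contradict the last inequality in (7.2). This proves (7.1).

**Step 2.** Let $x,y\in\Omega\cap B_1$, $r=|x-y|$ and $\rho=\min(d(x),1/2)$. Since $Q$ is bounded, we may assume that $r$ is small.

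If $r<\rho/2$, apply (2.3) with $\gamma=\alpha$ to $\rho^{-\beta}w_x(x+\rho\,\cdot)$, using (7.1). This gives $|w_x(y)|\le C\rho^sr^\alpha$. Since $u_2(y)\ge c\rho^s$,
$$|Q(y)-Q(x)|=\frac{|w_x(y)|}{u_2(y)}\le Cr^\alpha .$$

If $r\ge\rho/2$, then $d(x)\le2r$ and $d(y)\le3r$. Let $z$ be a nearest boundary point to $x$, and put $p=x+r\nu_z$. By (5.2) and (I), $d(p)\ge r/2$, so $u_2(p)\ge cr^s$. By (7.1),
$$|Q(x)-Q(y)|=\frac{|w_x(p)-w_y(p)|}{u_2(p)}\le Cr^{\beta-s}=Cr^\alpha .$$

Thus $Q$ is uniformly $\alpha$-Hölder in $\Omega\cap B_1$, and it extends to $\overline\Omega\cap B_1$. ∎
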